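\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Av}{\textup{Av}}
\newcommand{\inn}{\textup{inn}}
\newcommand{\area}{\textup{area}}

\begin{document}

\title[Record generating functions]{Almost all principal permutation classes have non-D-finite record generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an entry of a permutation a record if it is a left-to-right minimum or a right-to-left maximum. We prove that for all but at most $9^k$ of the $k!$ patterns $q$ of length $k$, the generating function that counts $q$-avoiding permutations by length and by number of records is not D-finite, and therefore not algebraic. Up to reversal, this holds for every pattern of length at least eight. The reason is that all these generating functions share one singular limit, which solves a Riccati equation and no linear differential equation. We draw consequences for fixed weights and for the joint distribution of the two kinds of records. We do not settle the corresponding question for length alone.
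\end{abstract}

\maketitle

\section{Introduction}

A permutation $p=p_1p_2\cdots p_n$ {\em contains} the pattern $q=q_1q_2\cdots q_k$ if some $k$ of its entries, read from left to right, are in the same relative order as the entries of $q$. Otherwise $p$ {\em avoids} $q$. For instance, $251463$ contains $1324$, because of the subsequence $2546$, and it avoids $1234$. The permutations avoiding $q$ form a {\em principal permutation class}. We write $\Av_n(q)$ for the number of its members of length $n$, and we set $A_q(z)=\sum_{n\geq 0}\Av_n(q)z^n$.

One way to ask whether these numbers have a formula is to ask whether $A_q(z)$ is rational, algebraic, or at least D-finite; see Chapter 6 of \cite{stanley} for these notions. The series is algebraic for patterns of length three and for $1342$ \cite{bona1342}, and it is D-finite for monotone patterns \cite{gessel}. Noonan and Zeilberger \cite{noonan} conjectured D-finiteness for every finite set of patterns. Garrabrant and Pak \cite{garrabrant} disproved this, and counterexamples with only two patterns were found recently \cite{waite,zinn}. Far less is known about a {\em typical} single pattern. B\'ona \cite{bona} showed that $A_q(z)$ is not rational if $k>2$ and $\{q_1,q_k\}\neq\{1,k\}$, and in \cite{bona26} he treated $1324$ and many of the other remaining patterns. We know of no result that rules out algebraicity of $A_q(z)$ for a positive proportion of patterns.

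In this paper, we rule out both algebraicity and D-finiteness for almost all patterns, at the price of keeping track of one statistic. An entry is a {\em left-to-right minimum} if it is smaller than all entries on its left, and a {\em right-to-left maximum} if it is larger than all entries on its right. We call an entry a {\em record} if it is at least one of these, and {\em inner} otherwise. So an entry is inner exactly when it is the middle of a copy of $123$. Let $\inn(p)$ be the number of inner entries of $p$, and let
\[A_q(z,t)=\sum_{p\text{ avoids }q}z^{|p|}t^{\inn(p)}.\]
Then $A_q(z,1)=A_q(z)$. Up to a change of variables, $A_q(z,t)$ counts $q$-avoiding permutations by length and by number of records.

Records are a standard tool in this subject; see \cite{bona1342,kratt}, and \cite{kleiner} for recent work on $1324$. For short patterns, counting them costs nothing. For example, cutting a $132$-avoiding permutation at its largest entry gives $A_{132}(z,t)=1/(1-zN(z,t))$, where $N$ is the algebraic Narayana series that counts $132$-avoiding permutations by length and by the number of entries that are not left-to-right minima.

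Our main result, Theorem \ref{main}, says that {\em $A_q(z,t)$ is not D-finite whenever $q$ has two inner entries in the same skew block}. This covers every pattern that contains $1234$ or $1324$. So the proportion of exceptions among patterns of length $k$ is at most $9^k/k!$, and up to reversal there are only finitely many exceptions in all. It also covers every pattern of length $k\geq 4$ with $q_1=1$ and $q_k=k$, which is the difficult case in \cite{bona,bona26}.

We stress that this falls short of deciding the nature of $A_q(z)$ itself. It is a result of the same kind as the theorem of Rechnitzer \cite{rechnitzer} that the two-variable generating function of self-avoiding polygons is not D-finite. It shows that for almost all patterns, no method that produces algebraic or D-finite series can enumerate the class while also counting records.

The proof has two parts. In Sections \ref{sec123} and \ref{secmost}, we show that for each fixed $d$, the number of $q$-avoiding permutations with $d$ inner entries has an asymptotic formula that {\em does not depend on $q$}. Its constant is essentially the $d$th moment of the area under a Brownian excursion. Without the forbidden pattern, and with a slightly different notion of inner entry, this count is due to Borga, Duchi and Slivken \cite[Theorem 1.5]{borga}, and we follow their idea of inserting inner entries one at a time. In Section \ref{secwhy}, we show that a linear differential equation for $A_q(z,t)$ would pass to the series formed by these constants, and that this series satisfies none. Section \ref{secbroad} contains extensions.

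\section{Preliminaries}

A permutation is {\em skew indecomposable} if it has no proper nonempty initial segment whose entries are all larger than all the remaining entries. Cutting a permutation after each such initial segment splits it into skew indecomposable pieces, its {\em skew blocks}. We write $q^r$ for the reverse of $q$. At least one of $q$ and $q^r$ is skew indecomposable, namely the one in which the smallest entry precedes the largest.

\begin{definition}
A pattern is {\em rich} if two of its inner entries lie in the same skew block.
\end{definition}

For instance, $1324$ and $132546$ are rich, while $1342$, $2413$ and $456123$ are not.

\begin{proposition}\label{howmany}
Every pattern that contains $1234$ or $1324$ is rich, so at most $9^k$ patterns of length $k$ are not rich. If $q$ has length at least eight, then $q$ or $q^r$ is rich.
\end{proposition}

\begin{proof}
A copy of $1234$ or $1324$ lies in one skew block, and its two middle entries are inner. A pattern of length $k$ that avoids $1234$ is a union of three decreasing subsequences. It is determined by the positions and the values that these subsequences occupy, for which there are at most $3^k\cdot 3^k$ choices.

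Now suppose that neither $q$ nor $q^r$ is rich. We may assume that $q$ is skew indecomposable. Then $q$ has at most one inner entry, and its records avoid $123$. They also avoid $4321$, since $q^r$ avoids $1234$. By the Erd\H{o}s--Szekeres theorem there are at most six records, so $q$ has length at most seven.
\end{proof}

A {\em site} of a permutation $p$ of length $n$ is a pair $(i,j)$ with $0\leq i,j\leq n$. To insert an entry at this site means to place a new entry right after the first $i$ entries, with a value just above the $j$ smallest values. We say that the site is in {\em column} $i$, and we call it {\em inner} if the new entry would be inner. Let $w(p)$ be the number of inner sites of $p$.

\begin{proposition}\label{delete}
Let $p$ be a permutation of length $m$ obtained from $p'$ by deleting an inner entry. Then every remaining entry is inner in $p$ if and only if it is inner in $p'$. Furthermore,
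\[w(p)\leq w(p')\leq w(p)+2m+3.\]
\end{proposition}

\begin{proof}
If an entry or a site of $p'$ has a smaller entry on its left, then it has a smaller left-to-right minimum on its left. If it has a larger entry on its right, then it has a larger right-to-left maximum on its right. The deleted entry is not a record, so its deletion has no effect on whether another entry or a site is inner. The deletion maps the $(m+2)^2$ sites of $p'$ onto the $(m+1)^2$ sites of $p$, and the inequalities follow.
\end{proof}

\section{The pattern 123}\label{sec123}

The permutations with no inner entries are those that avoid $123$. In this section, we count their inner sites. Let $s$ be a $123$-avoiding permutation of length $n$, and set
\[m_i=\min(s_1,\dots,s_i),\qquad M_i=\max(s_{i+1},\dots,s_n),\qquad m_0=n+1.\]
The site $(i,j)$ is inner if and only if $1\leq i\leq n-1$ and $m_i\leq j<M_i$.

We associate to $s$ the path
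\[P(s)=U^{m_0-m_1}D\,U^{m_1-m_2}D\cdots U^{m_{n-1}-m_n}D,\]
where $U$ is an up step and $D$ is a down step. It is well known \cite{kratt} that $P$ is a bijection from the $123$-avoiding permutations of length $n$ to the Dyck paths with $2n$ steps. Both sets have $C_n\sim 4^n/\sqrt{\pi n^3}$ elements, where $C_n$ is the Catalan number. The {\em area} of a Dyck path is the sum of the heights of its $2n+1$ vertices. We will use the following classical result of Tak\'acs \cite{takacs}; see also \cite{janson}.

\begin{theorem}[Tak\'acs]\label{takacs}
Define $K_0=-1/2$ and
\begin{equation}\label{rec}
K_d=\frac{3d-4}{4}K_{d-1}+\sum_{j=1}^{d-1}K_jK_{d-j}\qquad(d\geq 1).
\end{equation}
Then for each fixed $d\geq 0$, the average of the $d$th power of the area over all Dyck paths with $2n$ steps is asymptotic to $\beta_d(2n)^{3d/2}$, where
\[\beta_d=\frac{4\sqrt{\pi}\,2^{-d/2}\,d!\,K_d}{\Gamma((3d-1)/2)}.\]
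\end{theorem}

Thus $K_1=1/8$ and $K_2=5/64$, and $K_d>0$ for all $d\geq 1$.

The inner sites of $s$ lie between two paths. One is $P(s)$. The other is $P(s^*)$, where $s^*$ is the reverse complement of $s$, given by $s^*_i=n+1-s_{n+1-i}$. Note that $s^*$ also avoids $123$. The down steps of $P(s)$ end at the heights
\begin{equation}\label{heights}
n+1-i-m_i\qquad(1\leq i\leq n),
\end{equation}
and those of $P(s^*)$ end at the heights
\begin{equation}\label{heights2}
M_i-(n-i)\qquad(0\leq i\leq n-1).
\end{equation}

\begin{example}
If $s=2413$, then $P(s)=P(s^*)=UUUDDUDD$. The inner sites of $s$ are $(1,2)$, $(1,3)$, $(2,2)$, $(3,1)$ and $(3,2)$. Inserting an entry at $(1,2)$ gives $23514$.
\end{example}

Hoffman, Rizzolo and Slivken \cite{hoffman} showed that the two halves of a random $123$-avoiding permutation approximate the same Brownian excursion. We need a quantitative statement of this type for areas, and we prove it directly.

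\begin{lemma}\label{typical}
Let $h=n^{3/5}$. Call $s$ {\em typical} if $P(s)$ and $P(s^*)$ have height at most $h$, and
\[|w(s)-\area(P(s))|\leq 4h^2.\]
The proportion of $123$-avoiding permutations of length $n$ that are not typical is $O(\exp(-n^{1/6}))$.
\end{lemma}

\begin{proof}
Consider a simple random walk $0=H_0,H_1,\dots,H_{2n}$. For $0\leq j\leq 2n-2$, let $I_j=1$ if steps $j+1$ and $j+2$ form a peak $UD$, and let $I_j=0$ otherwise. Let $X_j=H_j(4I_j-1)$ if $|H_j|\leq h$, and let $X_j=0$ otherwise. The $X_j$ with $j$ even form a sequence of at most $n$ martingale differences, each bounded by $3h$, and so do the $X_j$ with $j$ odd. By Azuma's inequality,
\[\Pr\Big(\Big|\sum_jX_j\Big|>2h^2\Big)\leq 4e^{-h^2/(18n)},\qquad \Pr\Big(\max_j|H_j|>h\Big)\leq 4ne^{-h^2/(4n)}.\]
We have $h^2/n=n^{1/5}$, and the walk is a Dyck path with probability $C_n/4^n$, which is of order $n^{-3/2}$. For a Dyck path $P$, we have $\sum_{j\leq 2n-2}H_j=\area(P)-1$. Put $\nu(P)=\sum_jH_jI_j$. We conclude that all but a proportion $O(\exp(-n^{1/6}))$ of Dyck paths have height at most $h$ and satisfy
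\begin{equation}\label{peaks}
|4\nu(P)-\area(P)+1|\leq 2h^2.
\end{equation}
It remains to show that $s$ is typical if both $P(s)$ and $P(s^*)$ have these two properties.

The $i$th down step of $P(s)$ belongs to a peak exactly when $s_i$ is a left-to-right minimum. In that case, \eqref{heights} is the number of entries larger than $s_i$ on its right. As $s$ avoids $123$, every copy of $12$ in $s$ starts in a left-to-right minimum. So $\nu(P(s))$ is the number of copies of $12$ in $s$. This number is the same for $s$ and $s^*$, and therefore \eqref{peaks} gives
\begin{equation}\label{close}
|\area(P(s))-\area(P(s^*))|\leq 4h^2.
\end{equation}

Let $a$ be the sum of the numbers \eqref{heights}, and let $a^*$ be the sum of the numbers \eqref{heights2}. Matching each up step with a down step shows that $\area(P(s))=2a+n$ and $\area(P(s^*))=2a^*+n$. Adding \eqref{heights} and \eqref{heights2}, we see that $M_i-m_i\geq -1$ for $1\leq i\leq n-1$, and that the sum of these $n-1$ differences is $a+a^*-(n-1)$. As $w(s)$ is the sum of their positive parts, we have $a+a^*-n\leq w(s)\leq a+a^*$. Together with \eqref{close}, this yields $|w(s)-\area(P(s))|\leq 2h^2+2n\leq 4h^2$.
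\end{proof}

\begin{corollary}\label{moments}
Fix an integer $d\geq 0$ and a real number $c\geq 0$. Then
\[\sum_s(w(s)+cn)^d\sim\beta_d(2n)^{3d/2}C_n,\]
where the sum is over all $123$-avoiding permutations of length $n$.
\end{corollary}

\begin{proof}
The case $d=0$ is trivial. Let $d\geq1$, and choose $s$ uniformly at random. Both $w(s)$ and $\area(P(s))$ are at most $(n+1)^2$. So by Lemma \ref{typical}, the $L^d$ norm of $w(s)+cn-\area(P(s))$ is $O(n^{6/5})$. The claim now follows from Theorem \ref{takacs} and the triangle inequality.
\end{proof}

\section{The case of rich patterns}\label{secmost}

Let $b_{n,d}$ be the number of all permutations of length $n$ that have $d$ inner entries, and let $a_{n,d}(q)$ be the number of those that avoid $q$. We first count without the forbidden pattern, as in \cite{borga}.

\begin{lemma}\label{all}
For each fixed $d\geq 0$, as $n\to\infty$,
\begin{equation}\label{asym}
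b_{n,d}\sim\frac{2^{2-d}K_d}{\Gamma((3d-1)/2)}\,4^n n^{(3d-3)/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ have length $n+d$ and $d$ inner entries. Deleting these entries leaves a $123$-avoiding permutation $s$ of length $n$, which we call the {\em base} of $p$. Let $N_d(s)$ be the number of such $p$ that have base $s$.

By Proposition \ref{delete}, choosing $p$ together with an ordering of its inner entries is the same as starting with $s$ and making $d$ successive insertions at inner sites. By the same proposition, the number of choices for each insertion is between $w(s)$ and $w(s)+cn$, where $c$ depends only on $d$. Therefore,
\[w(s)^d\leq d!\,N_d(s)\leq(w(s)+cn)^d.\]
Summing over $s$ and using Corollary \ref{moments}, we get $b_{n+d,d}\sim\beta_d(2n)^{3d/2}C_n/d!$. We obtain \eqref{asym} by replacing $n$ with $n-d$ and substituting the value of $\beta_d$.
\end{proof}

Next we show that forbidding a rich pattern does not change this formula. The reason is that a copy of a skew indecomposable pattern is usually confined to a short range of positions, while the $d$ inner entries are usually far apart.

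\begin{theorem}\label{universal}
Let $q$ be a rich pattern. Then $a_{n,d}(q)\sim b_{n,d}$ for each fixed $d\geq 0$.
\end{theorem}

\begin{proof}
In a copy of $q$ in a permutation $p$, the inner entries of $q$ are represented by inner entries of $p$. So $a_{n,d}(q)=b_{n,d}$ if $d\leq 1$. Let $d\geq 2$, let $q$ have length $k$, and let $n$ be large. We bound the number of permutations $p$ of length $n+d$ that have $d$ inner entries and contain $q$. Since $N_d(s)\leq(n+d)^{2d}$, Lemma \ref{typical} shows that there are only $o(C_n)$ of them whose base is not typical.

Suppose that the base $s$ of $p$ is typical. Then the numbers \eqref{heights} and \eqref{heights2} are at most $h$. As $m_i\leq s_i\leq M_{i-1}$, we have $|i+s_i-(n+1)|\leq h$ for all $i$. Likewise, every inner site $(i,j)$ of $s$ satisfies $|i+j-(n+1)|\leq h$, and each column has at most $2h$ inner sites. Each entry of $p$ comes from an entry or an inner site of $s$, and each of its two coordinates grows by at most $d$ in the process. So all the numbers $i+p_i$ lie in an interval of length $2h+2d\leq 3h$. It follows that
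\begin{equation}\label{short}
\text{if $i<j$ and $p_i<p_j$, then $j-i\leq 3h$.}
\end{equation}

Take a skew block of $q$ that has two inner entries, and a copy of that block in $p$, at positions $i_1<\dots<i_\ell$. The block is skew indecomposable, so for each $r<\ell$ there are indices $u\leq r<v$ with $p_{i_u}<p_{i_v}$. By \eqref{short}, we have $i_{r+1}-i_r\leq 3h$. Hence $p$ has two inner entries whose positions differ by at most $3kh$.

Let us build $p$ from $s$ by inserting these two entries first. There are $w(s)$ choices for the first one. For the second, there are at most $6kh$ possible columns, each with at most $2h+1\leq 3h$ inner sites. For each later entry, there are at most $w(s)+cn$ choices. By Corollary \ref{moments}, the number of permutations $p$ obtained in this way is at most
\[18kh^2\sum_s(w(s)+cn)^{d-1}=O\big(n^{3d/2-3/10}C_n\big).\]
This is $o(b_{n+d,d})$, as required.
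\end{proof}

\section{Why $A_q(z,t)$ is not D-finite}\label{secwhy}

We say that a series $F$ is {\em D-finite in $z$} if it satisfies an equation
\[\sum_{j=0}^rP_j\,\frac{\partial^jF}{\partial z^j}=0,\]
where the $P_j$ are polynomials with complex coefficients in all the variables of $F$, and they are not all zero. A series in several variables is D-finite if it has this property for each of its variables. Algebraic series are D-finite.

The idea is to look at $A_q(z,t)$ near the point $(1/4,0)$, regarding $t$ as having the size of $(1-4z)^{3/2}$. This is the method of dominant balance, which is familiar from the enumeration of polygons by area \cite{richard}. There it is applied to a known functional equation. We will apply it to a hypothetical differential equation.

Put $x=1-4z$ and $\partial=\partial/\partial x$. Let $\mathcal R$ be the ring of formal series $f=\sum_{d\geq0}f_d(x)t^d$ whose coefficients are smooth complex-valued functions on $0<x<1$. For a real number $\omega$, we write $f=O_\omega$ if
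\[f_d^{(j)}(x)=O\big(x^{\omega-3d/2-j}\big)\quad\text{as }x\to0^+,\]
for all $d\geq 0$ and $j\geq 0$. No uniformity in $d$ or $j$ is required. We define $f=o_\omega$ in the same way. For instance, $x=O_1$ and $t=O_{3/2}$. By the Leibniz rule, $O_\omega O_\eta=O_{\omega+\eta}$ and $O_\omega o_\eta=o_{\omega+\eta}$. Applying $\partial$ lowers the index by one.

The series that will govern all rich patterns is
\[\Phi=\sum_{d\geq0}K_d\Big(\frac t2\Big)^dx^{(1-3d)/2}.\]
Note that $\Phi=O_{1/2}$.

\begin{lemma}\label{limit}
If $q$ is rich, then $A_q(z,t)\in\mathcal R$, and $A_q(z,t)=2+4\Phi+o_{1/2}$.
\end{lemma}

\begin{proof}
The coefficient of $t^0$ in $A_q(z,t)$ is the Catalan series
\[C(z)=\frac2{1+\sqrt x}=2-2\sqrt x+\frac{2x}{1+\sqrt x},\]
which has the required form since $4K_0=-2$.

Now let $d\geq 1$, and put $\gamma=(3d-1)/2>0$. Write the coefficient of $t^d$ as $\sum_nc_n(1-x)^n$, so that $c_n=a_{n,d}(q)/4^n$. By Lemma \ref{all} and Theorem \ref{universal}, we have $c_n\sim2^{2-d}K_dn^{\gamma-1}/\Gamma(\gamma)$. The standard Abelian theorem for power series gives
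\[\sum_nc_n(1-x)^n\sim2^{2-d}K_dx^{-\gamma}\quad\text{as }x\to0^+.\]
The same theorem applies to the series differentiated term by term $j$ times, with $\gamma+j$ in place of $\gamma$. It shows that the $j$th derivatives of the two sides are asymptotic as well. The right-hand side is the coefficient of $t^d$ in $4\Phi$, so we are done.
\end{proof}

The argument of the next lemma is a classical one for solutions of Riccati equations; compare \cite{harris}.

\begin{lemma}\label{riccati}
The series $\Phi$ is not D-finite in $x$.
\end{lemma}

\begin{proof}
As $K_0=-1/2$, the recurrence \eqref{rec} says that $\sum_{j=0}^dK_jK_{d-j}=(4-3d)K_{d-1}/4$ for $d\geq1$. Together with $K_0^2=1/4$, this amounts to
\begin{equation}\label{ric}
t\,\partial\Phi=4\Phi^2-x.
\end{equation}
By induction on $j$, the series $t^j\partial^j\Phi$ is a polynomial in $\Phi$ over $\mathbb C[x,t]$, of degree $j+1$ and with leading coefficient $4^jj!$. So an equation $\sum_{j=0}^rP_j\partial^j\Phi=0$ with $P_r\neq0$ would lead to an equation $Q(x,t,\Phi)=0$, where $Q$ is a polynomial whose leading term in its last variable is $4^rr!P_r\Phi^{r+1}$.

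Choose $x_0\in(0,1)$ so that $P_r(x_0,t)$ is not the zero polynomial. Then $\Phi(x_0,t)$ is an algebraic power series in $t$, so its radius of convergence is positive. However, \eqref{rec} shows that $K_d\geq\frac{3d-4}4K_{d-1}>0$ for $d\geq2$, so that radius is zero. This is a contradiction.
\end{proof}

\begin{lemma}\label{transfer}
Let $f\in\mathcal R$, and suppose that $f=c_0+c_1\Phi+o_{1/2}$, where $c_0$ and $c_1\neq0$ are constants. Then $f$ satisfies no equation
\[\sum_{j=0}^rP_j(x,t)\,\partial^jf=Q(x,t)\]
in which $Q$ and the $P_j$ are polynomials and $P_r\neq0$.
\end{lemma}

\begin{proof}
Suppose that it does. Changing $Q$, we may assume that $c_0=0$. Applying $\partial$ sufficiently many times, we may also assume that $Q=0$. So $Lf=0$ for a nonzero operator
\[L=\sum_{a,b,j}c_{a,b,j}\,x^at^b\partial^j.\]
Give the term $x^at^b\partial^j$ the weight $a+3b/2-j$. Let $e$ be the smallest weight of a term with a nonzero coefficient, and let $L_0\neq0$ be the sum of the terms of weight $e$. A term of weight $\omega$ takes $O_{1/2}$ to $O_{\omega+1/2}$, and it takes $o_{1/2}$ to $o_{\omega+1/2}$. Therefore,
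\[0=Lf=c_1L_0\Phi+o_{e+1/2}.\]
The coefficient of $t^d$ in $L_0\Phi$ is a constant multiple of $x^{e+1/2-3d/2}$. By the last equation, that constant is zero for every $d$. So $L_0\Phi=0$, contradicting Lemma \ref{riccati}.
\end{proof}

Our main result follows at once.

\begin{theorem}\label{main}
Let $q$ be a pattern that has two inner entries in the same skew block. Then $A_q(z,t)$ is not D-finite in $z$. In particular, it is neither D-finite nor algebraic. This holds for all but at most $9^k$ patterns of length $k$, and if $k\geq 8$, then it holds for at least one of $q$ and $q^r$.
\end{theorem}

\begin{proof}
Comparing the coefficients of each power of $t$, we see that a differential equation for the formal series $A_q(z,t)$ would also hold in $\mathcal R$. This is impossible by Lemmas \ref{limit} and \ref{transfer}. The last sentence follows from Proposition \ref{howmany}.
\end{proof}

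So for a rich pattern, $A_q(z,t)$ is not a diagonal of a rational function \cite{lipshitz}. Nor can the class be encoded by an unambiguous context-free language in which one set of letters counts the records and another counts the inner entries \cite[Chapter 6]{stanley}.

\section{Broader context: Other sets and other weights}\label{secbroad}

Our proof used the class of $q$-avoiding permutations only through the fact that it is large. So the conclusion passes to larger sets, whether or not they are classes.

\begin{theorem}\label{sets}
Let $q^{(1)},\dots,q^{(m)}$ be rich patterns, and let $\mathcal S$ be any set of permutations that includes all permutations avoiding each of them. Then $\sum_{p\in\mathcal S}z^{|p|}t^{\inn(p)}$ is not D-finite in $z$.
\end{theorem}

\begin{proof}
The set $\mathcal S$ includes all $123$-avoiding permutations. By Theorem \ref{universal}, for each fixed $d$ it misses only $o(b_{n,d})$ permutations of length $n$ with $d$ inner entries. So the proof of Lemma \ref{limit} applies to $\mathcal S$, and we can use Lemma \ref{transfer}.
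\end{proof}

For instance, for every $r\geq 0$, this applies to the permutations that have at most $r$ copies of a given rich pattern.

We can also fix the weight $t$, and obtain sequences with a single index.

\begin{theorem}\label{fixed}
Let $q$ be rich. For each $r$, there are only finitely many complex numbers $t_0$ for which $A_q(z,t_0)$ satisfies a nontrivial homogeneous linear differential equation of order at most $r$ with polynomial coefficients of degree at most $r$. All these numbers are algebraic. In particular, if $t_0$ is transcendental, then the sequence $\sum_da_{n,d}(q)t_0^d$ is not P-recursive.
\end{theorem}

\begin{proof}
Form the matrix whose $(r+1)^2$ columns list the coefficients of $1,z,z^2,\dots$ in the series $z^i\,\partial^jA_q(z,t)/\partial z^j$, for $0\leq i,j\leq r$. Its entries are in $\mathbb Z[t]$. By Theorem \ref{main}, its columns are linearly independent over $\mathbb Q(t)$, so one of its minors of size $(r+1)^2$ is a nonzero polynomial. An equation of the stated kind makes the columns dependent at $t=t_0$, so $t_0$ is a root of that polynomial. Finally, a sequence is P-recursive if and only if its generating function is D-finite.
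\end{proof}

It is more customary to count left-to-right minima and right-to-left maxima separately. Let $J_q(z,u,v)$ be the generating function of $q$-avoiding permutations in which $z$ marks the length, $u$ marks the left-to-right minima, and $v$ marks the right-to-left maxima. As an entry can be a record of both kinds, $A_q(z,t)$ is not a specialization of $J_q$. Nevertheless, our method applies.

\begin{theorem}\label{joint}
If $q$ is rich and skew indecomposable, then $J_q(z,u,v)$ is not D-finite in $z$.
\end{theorem}

\begin{proof}
Suppose that it is. Dividing the equation by a power of $u-v$, we may assume that it stays nontrivial when $u=v$. Hence the series $T=J_q(zt,1/t,1/t)$, which lies in $\mathbb Z[t,t^{-1}][[z]]$, is D-finite in $z$.

Let us express $T$ in terms of $A=A_q(z,t)$. A permutation avoids $q$ if and only if all its skew blocks do, and all our statistics are additive over skew blocks. An entry is a record of both kinds exactly when it forms a skew block by itself. So a block of length at least two has the same weight in $T$ as in $A$, while a block of length one has weight $z/t$ in $T$ and weight $z$ in $A$. Therefore $1/T+z/t=1/A+z$, that is,
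\[T=\frac{tA}{E},\qquad\text{where }E=t-(1-t)zA.\]

After multiplication by a power of $E$, the differential equation of $T$ becomes a polynomial identity in $z$, $t$, $A$ and the derivatives of $A$. That identity also holds in $\mathcal R$. The coefficient of $t^0$ in $E$ is $E_0=-zC(z)$, which does not vanish for $0<x<1$, so $E$ is invertible in $\mathcal R$. Hence the element $tA/E$ of $\mathcal R$ satisfies the same linear equation as $T$. Now
\[\frac{tA}{E}=t^2f-\frac tz,\qquad\text{where }f=\frac{1+zA}{zE}.\]
Clearing denominators, we see that $f$ satisfies an equation of the form considered in Lemma \ref{transfer}.

By Lemma \ref{limit}, we have $A-2=O_{1/2}$, and hence $zE=O_0$. As $zE_0\to-1/8$ when $x\to0^+$, we also have $1/(zE_0)=O_0$. Expanding $1/(zE)$ as a geometric series in $(E-E_0)/E_0$, which is divisible by $t$, we conclude that $1/(zE)=O_0$. Using $z=1/4+O_1$ and $t=O_{3/2}$, we compute
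\[1+zA-zE\cdot\big(-12+4(A-2)\big)=\tfrac14(A-2)^2+O_1=O_1.\]
Dividing by $zE$ gives
\[f=-12+4(A-2)+O_1=-12+16\Phi+o_{1/2},\]
which contradicts Lemma \ref{transfer}.
\end{proof}

\section{Further directions}

The main open problem is still to prove that $A_q(z)=A_q(z,1)$ is not algebraic for most patterns $q$. Theorem \ref{fixed} leaves a countable set of possible exceptional weights, and the weight $1$ can be one of them. Indeed, $1234$ is rich, while $A_{1234}(z)$ is D-finite \cite{gessel}. There is also a structural obstacle. Albert, Brignall and Vatter \cite{albert} showed that every proper permutation class is contained in a class with a rational generating function. So the analogue of Theorem \ref{sets} for length alone is false, and a proof for $t=1$ will have to use more than the fact that the class is large.

Up to reversal, Theorem \ref{main} leaves out only finitely many patterns, all of length at most seven. These include the patterns of length three, as well as $1342$, $2413$ and their symmetries, for which $A_q(z)$ is algebraic. It would be interesting to complete the classification on this finite list. We would also like to know whether the theorem remains true for most patterns if we count only left-to-right minima, or if we count descents.

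Finally, is $A_q(z,t)$ differentially transcendental for most patterns? Equation \eqref{ric} shows that the limit $\Phi$ is differentially algebraic, so a proof would have to look beyond the leading terms that we have used.

\end{document}
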